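\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\FG}{\operatorname{F\mathbf{G}}}
\newcommand{\mx}[1]{#1^{\mathfrak{m}}}
\renewcommand{\phi}{\varphi}

\title[Universal $F$-inverse monoids]{Universal $F$-inverse monoids:\\ a proof by an explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auinger, Kudryavtseva and Szendrei associated with every $X$-generated group $G$ an $F$-inverse monoid $F(G)$, built from the finite subgraphs of the Cayley graph of $G$. They proved that it maps canonically onto every $X$-generated $F$-inverse monoid whose maximum group quotient is a canonical image of $G$. We give a short, self-contained proof of this theorem. The morphism is written down as a product of commuting idempotents, one for each vertex and each positive edge of the subgraph, followed by the maximum element of a $\sigma$-class.
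\end{abstract}

\maketitle

\section{Introduction}

Among the inverse monoids, the $F$-inverse ones are those in which every class of the minimum group congruence $\sigma$ has a greatest element. Groups and free inverse monoids are examples. Kinyon noticed that these monoids form a variety once the passage from $a$ to the greatest element $\mx{a}$ of its $\sigma$-class is taken as a basic operation, see \cite[Section 3]{AKS}. Our reference for the elementary theory of inverse monoids is Lawson \cite{Lawson}.

The universal objects of this variety were found by Auinger, Kudryavtseva and Szendrei \cite{AKS}. For an $X$-generated group $G$, their monoid $F(G)$ consists of the pairs $(\Gamma,g)$ in which $\Gamma$ is a finite, possibly disconnected, subgraph of the Cayley graph of $G$ containing the vertices $1$ and $g$. The pairs with connected $\Gamma$ form the Margolis--Meakin expansion \cite{MM}, and those with edgeless $\Gamma$ form Szendrei's model \cite{Szendrei} of the Birget--Rhodes expansion. The main theorem of \cite{AKS}, Theorem 4.7 there, states that if $F$ is an $X$-generated $F$-inverse monoid, then any canonical morphism $\nu\colon G\to F/\sigma$ lifts to a canonical morphism $\phi\colon F(G)\to F$, giving a commutative square
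\begin{equation}\label{eq:square}
\begin{tikzcd}
F(G) \arrow[r, "\phi"] \arrow[d] & F \arrow[d]\\
G\arrow[r, "\nu"] & F/\sigma .
\end{tikzcd}
\end{equation}

We know of two earlier proofs. The original one sets up a term algebra, assigns to each term a `journey' in the Cayley graph, and compares the values of two terms by induction on the length of one of them \cite[Lemma 4.6]{AKS}. That lemma is also an input to the work of Szak\'acs \cite{Szakacs} on closure operators. A simpler proof was given by Kudryavtseva and Lemut Furlani \cite{KLF}. They add a copy of $G$ to the generating set and realise $F(G)$, by means of a dual-closure operator and partial actions, as a quotient of the resulting Margolis--Meakin expansion. They then invoke the universal property of that expansion and show, by modifying spanning paths one edge at a time, that the morphism it provides factors through the quotient. In both proofs, $\phi$ is defined on representatives, and the work lies in showing that the choice of representative does not matter.

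Here we define $\phi$ on the pair $(\Gamma,g)$ itself. Write $a^+=aa^{-1}$, let $x_F$ be the generator of $F$ named by $x\in X$, and let $m_g$ be the greatest element of the $\sigma$-class $g\nu$. Then
\begin{equation}\label{eq:formula}
(\Gamma,g)\phi=\prod_{h}m_h^+\cdot\prod_{(h,x)}(m_hx_F)^+\cdot m_g ,
\end{equation}
where $h$ ranges over the vertices of $\Gamma$ in the first product and $(h,x)$ over its positive edges in the second. Since idempotents commute, this involves no choice. That it is a morphism follows from two identities, each with a one-line proof. The argument needs no terms, paths or auxiliary expansions, and it does not use the theorem of Margolis and Meakin.

The idea comes from the theory of the Birget--Rhodes expansion. For edgeless $\Gamma$, formula \eqref{eq:formula} is the known description of the morphisms out of that expansion, see Szendrei \cite{Szendrei} and Kellendonk and Lawson \cite[Theorem 2.4]{KL}. The rule for moving $m_g$ past a vertex factor $m_h^+$ is in Exel \cite[Proposition 2.4]{Exel}. What we add is the observation that the edge factors $(m_hx_F)^+$ obey the same rule, and that this suffices for the whole theorem. A related universal property, which concerns an inverse subsemigroup of $F(G)$, is due to Billhardt et al.\ \cite{Billhardt}; the connection is explained in \cite[Section 6]{AKS}.

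The theorem is proved in Section \ref{sect:F}, where we also verify from the definition that $F(G)$ is an $X$-generated $F$-inverse monoid. Section \ref{sect:remarks} records two by-products of the formula. Notation is fixed in Section \ref{sect:prelim}.

\section{Preliminaries}\label{sect:prelim}

Mappings are written to the right of their arguments.

\subsection{Inverse monoids}
A monoid is inverse if and only if it is regular and its idempotents commute. Monoid morphisms between inverse monoids preserve inverses. Put $a^+=aa^{-1}$; this is an idempotent, and $a^+a=a$. For all elements $a,b$ and every idempotent $e$ we have
\begin{equation}\label{eq:basic}
(ea)^+=ea^+\qquad\text{and}\qquad ab^+=(ab)^+a,
\end{equation}
because $(ea)^+=ea^+e$ and $(ab)^+a=ab^+(a^{-1}a)=a(a^{-1}a)b^+$.

In the natural partial order, $a\le b$ means that $a=eb$ for some idempotent $e$, or equivalently that $a=a^+b$. This order is compatible with multiplication. The least congruence whose quotient is a group is denoted by $\sigma$. Since idempotents become trivial in a group, $a\le b$ implies $a\sigma=b\sigma$.

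An inverse monoid is \emph{$F$-inverse} if each class $a\sigma$ has a greatest element $\mx{a}$. Morphisms, subalgebras and generation of $F$-inverse monoids always refer to the signature $(\cdot,{}^{-1},\mx{},1)$. A group is $F$-inverse with $\mx{g}=g$.

\subsection{$X$-generated structures}
A group or an $F$-inverse monoid $A$ is \emph{$X$-generated} if it comes with a mapping $X\to A$, $x\mapsto x_A$, not necessarily injective, whose image generates $A$. A morphism $A\to B$ between two such structures is \emph{canonical} if it sends $x_A$ to $x_B$ for every $x\in X$. If $F$ is an $X$-generated $F$-inverse monoid, then the group $F/\sigma$ is $X$-generated by $x\mapsto x_F\sigma$.

\subsection{Cayley graphs of groups}
The Cayley graph $\Cay(G)$ of an $X$-generated group $G$ has vertex set $G$. For each $(h,x)\in G\times X$ it has a \emph{positive edge} $(h,x)$ from $h$ to $hx_G$, together with a formal inverse of this edge. A \emph{subgraph} is a set of vertices and edges which contains the endpoints and the inverse of each of its edges. The group $G$ acts on $\Cay(G)$, and hence on its subgraphs, by left translation: $g$ sends the vertex $h$ to $gh$ and the edge $(h,x)$ to $(gh,x)$.

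For $g\in G$, we write $\Delta_g$ for the edgeless subgraph with vertex set $\{1,g\}$. For $x\in X$, we write $\Gamma_x$ for the least subgraph containing the edge $(1,x)$; its vertex set is $\{1,x_G\}$.

\section{The universal $F$-inverse monoid}\label{sect:F}

Throughout this section, $G$ is an $X$-generated group.

\subsection{Motivation}
A finite subgraph is the union of its vertices and edges, and unions of subgraphs correspond to products of idempotents in $F(G)$. So an element of $F(G)$ splits into one idempotent for each vertex, one for each positive edge, and the greatest element of its $\sigma$-class. This factorisation, \eqref{eq:factor} below, leaves \eqref{eq:formula} as the only candidate for $\phi$. What has to be checked is that the greatest elements move past these idempotents in $F$ in the same way as they do in $F(G)$.

\subsection{The model}
As in \cite{AKS}, let $F(G)$ be the set of pairs $(\Gamma,g)$, where $\Gamma$ is a finite subgraph of $\Cay(G)$ and $1,g$ are vertices of $\Gamma$, with the multiplication
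\[
(\Gamma,g)(\Xi,h)=(\Gamma\cup g\Xi,\,gh).
\]
The following properties are from \cite[Propositions 4.1 and 4.3]{AKS}. We prove them to keep the paper self-contained.

\begin{proposition}\label{prop:model}
\leavevmode
\begin{enumerate}
\item $F(G)$ is an $F$-inverse monoid with identity $(\Delta_1,1)$, in which $(\Gamma,g)^+=(\Gamma,1)$ and $\mx{(\Gamma,g)}=(\Delta_g,g)$. Its $\sigma$-classes are the fibres of the projection $(\Gamma,g)\mapsto g$.
\item $F(G)$ is $X$-generated by $x\mapsto(\Gamma_x,x_G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both bracketings of $(\Gamma,g)(\Xi,h)(\Theta,k)$ give $(\Gamma\cup g\Xi\cup gh\Theta,ghk)$, and $(\Delta_1,1)$ is an identity. The idempotents are the pairs $(\Gamma,1)$, and they commute. The elements $(\Gamma,g)$ and $(g^{-1}\Gamma,g^{-1})$ are mutually inverse, with product $(\Gamma,1)$. Thus $F(G)$ is an inverse monoid. The projection is a morphism onto a group, so each $\sigma$-class lies in a fibre. Since $(\Gamma,g)=(\Gamma,1)(\Delta_g,g)\le(\Delta_g,g)$, the fibre over $g$ is a single $\sigma$-class, with greatest element $(\Delta_g,g)$.

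(2) The subalgebra generated by the elements $(\Gamma_x,x_G)$ projects onto $G$ and is closed under $\mx{}$, so it contains every $(\Delta_g,g)$. We have $(\Delta_h,h)^+=(\Delta_h,1)$ and $\bigl((\Delta_h,h)(\Gamma_x,x_G)\bigr)^+=(\Delta_h\cup h\Gamma_x,1)$. Hence, taking products over the vertices $h$ and the positive edges $(h,x)$ of $\Gamma$, we obtain
\begin{equation}\label{eq:factor}
(\Gamma,g)=\prod_h(\Delta_h,h)^+\cdot\prod_{(h,x)}\bigl((\Delta_h,h)(\Gamma_x,x_G)\bigr)^+\cdot(\Delta_g,g).
\end{equation}
So the subalgebra is all of $F(G)$.
\end{proof}

\subsection{Universal property}
Let $F$ be an $F$-inverse monoid and $\nu\colon G\to F/\sigma$ a morphism. For $g\in G$, let $m_g$ be the greatest element of the $\sigma$-class $g\nu$. From $1\le m_1$ we get $1=1^+m_1=m_1$. The first identity below is the familiar one for premorphisms \cite{KL}, and the case $a=1$ of the second is Exel's rule \cite{Exel}.

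\begin{lemma}\label{lem:rules}
For all $g,h\in G$ and $a\in F$,
\begin{enumerate}
\item $m_gm_h=m_g^+m_{gh}$,
\item $m_g(m_ha)^+=(m_{gh}a)^+m_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $m_gm_h$ and $m_g^{-1}m_{gh}$ lie in the classes $(gh)\nu$ and $h\nu$, so they are below $m_{gh}$ and $m_h$, respectively. Hence
\[
m_gm_h=m_g^+(m_gm_h)\le m_g^+m_{gh}=m_g(m_g^{-1}m_{gh})\le m_gm_h .
\]
(2) By \eqref{eq:basic} and (1), and since idempotents commute,
\[
m_g(m_ha)^+=(m_gm_ha)^+m_g=(m_g^+m_{gh}a)^+m_g=m_g^+(m_{gh}a)^+m_g=(m_{gh}a)^+m_g .\qedhere
\]
\end{proof}

The last sentence of the next theorem is \cite[Theorem 4.7]{AKS}.

\begin{theorem}\label{thm:main}
Let $G$ be an $X$-generated group, $F$ an $F$-inverse monoid, $x\mapsto x_F$ a mapping $X\to F$, and $\nu\colon G\to F/\sigma$ a morphism with $x_G\nu=x_F\sigma$ for all $x\in X$. Then \eqref{eq:formula} defines a morphism $\phi\colon F(G)\to F$ of $F$-inverse monoids such that $(\Gamma_x,x_G)\phi=x_F$ for all $x\in X$ and the square \eqref{eq:square} commutes. In particular, if $F$ is $X$-generated and $\nu$ is canonical, then there is a canonical morphism $\phi\colon F(G)\to F$ making \eqref{eq:square} commute.
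\end{theorem}

\begin{proof}
For a finite subgraph $\Gamma$, let $e_\Gamma$ be the product of the idempotents $m_h^+$ and $(m_hx_F)^+$, taken over the vertices $h$ and the positive edges $(h,x)$ of $\Gamma$. Thus $(\Gamma,g)\phi=e_\Gamma m_g$. Neither the order of the factors nor repetitions matter, so $e_\Gamma e_\Xi=e_{\Gamma\cup\Xi}$, and $e_\Gamma m_g^+=e_\Gamma$ whenever $g$ is a vertex of $\Gamma$. Lemma \ref{lem:rules}(2), applied to each factor of $e_\Xi$ with $a=1$ or $a=x_F$, gives $m_ge_\Xi=e_{g\Xi}m_g$. Together with Lemma \ref{lem:rules}(1) this yields, for $(\Gamma,g),(\Xi,h)\in F(G)$,
\[
e_\Gamma m_g\cdot e_\Xi m_h=e_\Gamma e_{g\Xi}\,m_gm_h=e_{\Gamma\cup g\Xi}\,m_g^+m_{gh}=e_{\Gamma\cup g\Xi}\,m_{gh}.
\]
So $\phi$ preserves products.

Next, $(\Delta_g,g)\phi=m_1^+m_g^+m_g=m_g$. The case $g=1$ shows that $\phi$ preserves the identity, and therefore also inverses. The element $e_\Gamma m_g$ lies in the $\sigma$-class $g\nu$. This says that \eqref{eq:square} commutes, and it gives $\mx{(e_\Gamma m_g)}=m_g=(\Delta_g,g)\phi$, so $\phi$ preserves $\mx{}$. Finally, $x_F$ lies in the class $x_G\nu$, whence $x_F\le m_{x_G}$ and
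\[
(\Gamma_x,x_G)\phi=m_1^+\,m_{x_G}^+\,(m_1x_F)^+\,m_{x_G}=x_F^+m_{x_G}=x_F .\qedhere
\]
\end{proof}

As in \cite{AKS}, the free objects are a special case. Let $\FG_X$ denote the free group on $X$.

\begin{corollary}
$F(\FG_X)$ is the free $F$-inverse monoid on $X$.
\end{corollary}

\begin{proof}
Given a mapping $x\mapsto x_F$ into an $F$-inverse monoid $F$, let $\nu\colon\FG_X\to F/\sigma$ be the morphism extending $x\mapsto x_F\sigma$. Theorem \ref{thm:main} provides a morphism $F(\FG_X)\to F$ extending the given mapping, and it is unique by Proposition \ref{prop:model}(2).
\end{proof}

\section{Additional remarks}\label{sect:remarks}

The formula also yields a presentation. Consider the relations
\begin{equation}\label{eq:relations}
m_1=1,\qquad m_g^{-1}=m_{g^{-1}},\qquad m_gm_h\le m_{gh},\qquad x\le m_{x_G}
\end{equation}
for $g,h\in G$ and $x\in X$, where $a\le b$ abbreviates $a=a^+b$. They hold in $F(G)$ for the elements $(\Delta_g,g)$ and $(\Gamma_x,x_G)$, which by \eqref{eq:factor} generate $F(G)$ as an inverse monoid. They are also all that was used about $F$ in proving Lemma \ref{lem:rules}, in showing that $\phi$ is a monoid morphism, and in computing $\phi$ on these elements. Hence \eqref{eq:relations} is an inverse monoid presentation of $F(G)$ on the generators $X\sqcup\{m_g\colon g\in G\}$. A closely related assertion is made without proof in \cite[Remark 4.1]{KLF}.

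Suppose finally that $F$ is \emph{perfect}, that is, it satisfies $\mx{a}\mx{b}=\mx{(ab)}$. Then $m_hm_{h^{-1}}=1$, so $m_h^+=m_h^+m_hm_{h^{-1}}=1$, and all vertex factors in \eqref{eq:formula} disappear. Thus $(\Gamma,g)\phi$ depends only on $g$ and on the edges of $\Gamma$. This recovers the fact, proved in \cite[Section 5]{AKS}, that morphisms from $F(G)$ to perfect $F$-inverse monoids ignore isolated vertices.

\begin{thebibliography}{9}

\bibitem{AKS}
K.~Auinger, G.~Kudryavtseva and M.~B.~Szendrei, \emph{$F$-inverse monoids as algebraic structures in enriched signature}, Indiana Univ. Math. J. \textbf{70} (2021), 2107--2131; arXiv:1905.09256.

\bibitem{Billhardt}
B.~Billhardt, Y.~Chaiya, E.~Laysirikul, N.~Nupo and J.~Sanwong, \emph{A unifying approach to the Margolis--Meakin and Birget--Rhodes group expansion}, Semigroup Forum \textbf{96} (2018), 565--580.

\bibitem{Exel}
R.~Exel, \emph{Partial actions of groups and actions of inverse semigroups}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3481--3494.

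\bibitem{KL}
J.~Kellendonk and M.~V.~Lawson, \emph{Partial actions of groups}, Internat. J. Algebra Comput. \textbf{14} (2004), 87--114.

\bibitem{KLF}
G.~Kudryavtseva and A.~Lemut Furlani, \emph{A new approach to universal $F$-inverse monoids in enriched signature}, Results Math. \textbf{79} (2024); arXiv:2402.12313.

\bibitem{Lawson}
M.~V.~Lawson, \emph{Inverse Semigroups: The Theory of Partial Symmetries}, World Scientific, Singapore, 1998.

\bibitem{MM}
S.~W.~Margolis and J.~C.~Meakin, \emph{$E$-unitary inverse monoids and the Cayley graph of a group presentation}, J. Pure Appl. Algebra \textbf{58} (1989), 45--76.

\bibitem{Szakacs}
N.~Szak\'acs, \emph{$E$-unitary and $F$-inverse monoids, and closure operators on group Cayley graphs}, Acta Math. Hungar. \textbf{173} (2024); arXiv:2312.16976.

\bibitem{Szendrei}
M.~B.~Szendrei, \emph{A note on Birget--Rhodes expansion of groups}, J. Pure Appl. Algebra \textbf{58} (1989), 93--99.

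\end{thebibliography}

\end{document}
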